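\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ra}{R_\alpha}
\newcommand{\Ga}{G_\alpha}
\newcommand{\phia}{\varphi_\alpha}
\newcommand{\psia}{\psi_\alpha}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\def\P{\operatorname{\mathbb{P}}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{proposition}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{cond}[teo]{Condition}
\newtheorem{algorithm}{Algorithm}[section]

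\begin{document}
\title{A representation formula and an algorithm for optimal stopping of diffusions in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a discounted optimal stopping problem whose reward is the potential of a function $f$, we prove that the value function is the potential of the restriction of $f$ to the stopping region. The result holds for every diffusion defined by a stochastic differential equation with pathwise uniqueness, in any dimension, without ellipticity and without regularity of $f$ or of the free boundary. The continuation region is obtained by enlarging each piece of the negative set of $f$ once, and infinitely many pieces are allowed. This extends a one-dimensional theorem of Crocce and Mordecki. The proof rests on a property of Brownian filtrations: the local time at zero of any continuous semimartingale is singular with respect to Lebesgue measure. For an arbitrary diffusion we give a necessary and sufficient condition for the formula to hold. Non-smooth, finite horizon and path dependent rewards are also treated.
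\end{abstract}

\section{Introduction}

Let $X$ be a diffusion with state space $\I$, let $g\colon\I\to\R$ be a reward function and let $\alpha>0$. The perpetual optimal stopping problem asks for the \emph{value function}
\begin{equation}\label{eq:osp}
V(x)=\sup_{\tau}\E_x\left(e^{-\alpha\tau}g(X_\tau)\right)
\end{equation}
and for a stopping time that attains it, the reward being zero on $\{\tau=\infty\}$. Under our assumptions it is optimal to stop on entering the \emph{stopping region} $\cS=\{V=g\}$. Its complement $\cC$ is the \emph{continuation region}. We suppose that $g=\Ra f$, where $\Ra$ is the resolvent of $X$. For a smooth reward, $f=(\alpha-\cL)g$ with $\cL$ the generator. The \emph{negative set} is $\cN=\{f<0\}$.

\citet{CM} consider a regular one-dimensional diffusion whose speed measure has no atoms, and assume that $\cN$ is a union of $n$ intervals. They prove that
\begin{equation}\label{eq:formula}
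V=\Ra(\ind{\cS}f),
\end{equation}
that $\cC$ consists of at most $n$ intervals, and that $\cC$ is found by enlarging the intervals of $\cN$ and merging those whose enlargements overlap. Their method belongs to the representation approach started by \citet{Sal}. Other descriptions of $V$ in dimension one, valid for very general rewards, are due to \citet{DK} and \citet{LZ}.

Beyond dimension one, formula \eqref{eq:formula} has been tied to regularity. \citet{CCMS} assume it in their uniqueness theorem for the integral equation of the stopping region, and point out that the smooth fit on which it rests has to be established separately in each problem. It has been proved, often under the name of early exercise premium formula, in nondegenerate or specific models: see \citet{CS}, \citet{KR} and \citet{LT}. For the Laplacian it corresponds to the structure formula of partial balayage, which \citet{GR} deduce from the singularity of harmonic measure. The general results we know, those of \citet{Jac}, \citet{EKPPQ} and \citet{JN}, give $V=\Ra(\theta\ind{\cS}f)$ with an unidentified function $0\le\theta\le1$, the deficit being a local time. On the algorithmic side, \citet{EK} recently approximated $\cS$ from inside for strong Feller processes, with concrete procedures when points are regular for themselves or $\cS$ is convex.

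We show that $\theta=1$ for all strong solutions of stochastic differential equations, however degenerate, and we extend the whole theorem of Crocce and Mordecki to this setting. The argument has four steps:
\begin{enumerate}
\item[(1)] Following \citet{Jac}, write the difference between the two sides of \eqref{eq:formula} in terms of a local time at zero, which is absolutely continuous in time.
\item[(2)] Prove that in a Brownian filtration every such local time is singular, so that this one vanishes.
\item[(3)] Deduce a characterization of $\cC$ and a bound on its number of components.
\item[(4)] Construct $\cC$ by enlarging the pieces of $\cN$ one after another, each against the part of $f^+$ left by its predecessors.
\end{enumerate}
Step (2) is the main novelty. It uses the coupling by correlated Brownian motions of \citet{Tsi}, with which \citet{War} showed that sticky Brownian motion is not generated by a Brownian motion. The exponent in our test function comes from the martingale proof of hypercontractivity in \citet{Nev}. The idea behind step (4) is the associativity of partial balayage \citep{GS} and of shadow measures \citep{BJ}. In dimension one it replaces up to $2n-1$ enlargements by $n$, removes the merges, and allows $n=\infty$. In higher dimension each enlargement is still a free boundary problem, and we do not claim to solve it in closed form.

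Formula \eqref{eq:formula} is not true for every diffusion, even for equations with uniqueness in law. We determine its exact range of validity, through a condition that reduces in dimension one to the absence of atoms.

Section \ref{section:main} contains the definitions, the main theorem and the algorithm. Section \ref{section:gen} gives the exact condition and treats atoms and path dependent rewards. Examples are in section \ref{section:ex}, and the proof of the main result is in section \ref{section:proof}.

\section{Main result}\label{section:main}

By a \emph{diffusion} we mean a conservative Hunt process with continuous paths and Borel transition function on a locally compact separable metric space $\I$, with its augmented natural filtration. Measurable means nearly Borel. The resolvent is
\[
\Ra u(x)=\E_x\int_0^\infty e^{-\alpha t}u(X_t)\,dt,
\]
and a set $B$ is \emph{null} if $\Ra\ind{B}\equiv0$. The reward satisfies the \emph{inversion formula} if, for some measurable $f$,
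\begin{equation}\label{eq:inversion}
g=\Ra f,\qquad \Ra|f|(x)<\infty\quad\text{for all }x\in\I.
\end{equation}
Neither continuity nor positivity of $g$ is required.

A \emph{Brownian filtration} is the augmented natural filtration of a finite dimensional Brownian motion $W$ started at zero. We say that $X$ is \emph{driven by a Brownian motion} if, for each $x$, the process with law $\P_x$ can be realized so that it is adapted to a Brownian filtration and Markov with respect to it. By the Yamada--Watanabe theorem, this covers the diffusions given by
\[
dX_t=b(X_t)\,dt+a(X_t)\,dW_t
\]
when non-exploding solutions exist and are pathwise unique from every starting point. The matrix $a$ may have any rank, and the rank may vary.

\begin{teo}\label{theorem:main}
Assume that one of the following holds:
\begin{enumerate}[\rm(A)]
\item $X$ is driven by a Brownian motion;
\item $X$ is a regular one-dimensional diffusion whose speed measure has no atoms.
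\end{enumerate}
If $g$ satisfies \eqref{eq:inversion}, then
\[
V(x)=\Ra(\ind{\cS}f)(x)\qquad\text{for all }x\in\I.
\]
Moreover:
\begin{enumerate}[\rm(a)]
\item $\cC$ is the only measurable set $D$ such that $\cN\setminus D$ is null and $\Ra(\ind{D}f)$ is strictly negative on $D$ and zero outside $D$;
\item if $\cN$ is, up to a null set, the union of $n$ connected open subsets of $\cN$, then $\cC$ contains these subsets and has at most $n$ connected components;
\item whatever the set $\cN$, Algorithm \ref{algor} below returns $\cC$, and its approximations $V_k$ decrease to $V$, with
\begin{equation}\label{eq:error}
0\le V_k-V\le\sum_{j>k}\Ra(\ind{N_j}|f|).
\end{equation}
\end{enumerate}
\end{teo}

\begin{remark}\label{remark:one}
Let us recover the conditions of \citet{CM} in case (B). Let $\ell,r$ be the end points of $\I$, let $m$ be the speed measure, and put $\sigma(dy)=f(y)m(dy)$. The Green function is
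\[
\Ga(x,y)=w_\alpha^{-1}\psia(x\wedge y)\phia(x\vee y),
\]
where $\psia$ and $\phia$ are the increasing and decreasing fundamental solutions and $w_\alpha>0$ is their Wronskian \citep{BS}. The function $V-g=-\int_{\cC}\Ga(\cdot,y)\sigma(dy)$ is non-negative and, as $m$ has no atoms, differentiable with respect to the scale. At $z\in\cS\cap(\ell,r)$ it vanishes together with its derivative. Since $w_\alpha\neq0$, this means
\[
\int_{\cC\cap(\ell,z)}\psia\,d\sigma=\int_{\cC\cap(z,r)}\phia\,d\sigma=0.
\]
Taking for $z$ the end points of a component $C$ of $\cC$, we get
\begin{equation}\label{eq:two}
\int_C\phia\,d\sigma=0\ \text{ if }\ell<\inf C,\qquad
\int_C\psia\,d\sigma=0\ \text{ if }\sup C<r.
\end{equation}
For $x\in C$ the other components therefore contribute nothing to $V(x)-g(x)$, and $\int_C\Ga(x,y)\sigma(dy)<0$. These are the three conditions of their theorem, now for an arbitrary negative set.
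\end{remark}

The algorithm has a single operation. In its description, $P$ stands for the part of the positive set that is still available.

\begin{cond}\label{cond}
Let $N\subset\cN$ and $P\subset\I\setminus\cN$ be measurable. A measurable set $C$ is the \emph{enlargement of $N$ in $P$} if the function
\[
u=-\Ra\left(\ind{N}f+\ind{P\cap C}f\right)
\]
is strictly positive on $C$ and zero outside $C$.
\end{cond}

By Lemma \ref{lemma:enlargement}, the enlargement exists and is unique. If $N$ is open and connected, it is a connected set containing $N$.

\begin{algorithm}\label{algor}\leavevmode
\begin{itemize}
\item[BS.] \emph{(base step)} Split $\cN$, up to a null set, into finitely or countably many disjoint measurable subsets $N_1,N_2,\dots$, in any order. (If $\cN$ is an open subset of $\R^d$, take its components.) Put $\cP_0=\I\setminus\cN$.
\item[IS.] \emph{(iterative step)} For $k=1,2,\dots$, let $C_k$ be the enlargement of $N_k$ in $\cP_{k-1}$, and put
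\[
\cP_k=\cP_{k-1}\setminus C_k,\qquad V_k=\Ra(\ind{\cP_k}f).
\]
\end{itemize}
The output is $\bigcup_kC_k$.
\end{algorithm}

\begin{remark}
In case (B), when $N$ is an open interval, the enlargement is an interval that solves \eqref{eq:two} with $\sigma$ restricted to $N\cup P$. Conversely, let $C\supset N$ be an interval with end points in $(\ell,r)$ that solves both equations. Then $u=0$ outside $C$. To the left of $N$ we have $u(x)\ge0$, because $\Ga(x,y)\le w_\alpha^{-1}\psia(x)\phia(y)$ with equality for $y\in N$. The same holds to the right, and then inside $N$, where $u$ is $\alpha$-superharmonic. By Lemma \ref{lemma:verification}, $\{u>0\}$ is the enlargement. Thus each step is the system solved by Crocce and Mordecki, with $\cP_{k-1}$ in place of the whole positive set.
\end{remark}

Case (A) of Theorem \ref{theorem:main} is a consequence of the following result, which does not involve the Markov property.

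\begin{teo}\label{theorem:local}
Let $Y$ be a continuous semimartingale in a Brownian filtration, and let $L$ be its local time at zero. Then almost surely the measure $dL_t$ is singular with respect to Lebesgue measure. In particular, the drift of a non-negative It\^o process vanishes $\P\otimes\,dt$-almost everywhere on its zero set.
\end{teo}

\section{Generalizations}\label{section:gen}

\subsection{General rewards and the exact condition}

Now let $X$ be any diffusion. A \emph{functional} is a positive continuous additive functional $\mu$ with finite $\alpha$-potential
\[
\Ga\mu(x)=\E_x\int_0^\infty e^{-\alpha t}\,d\mu_t.
\]
We write $\ind{B}\mu$ for $\int_0^\cdot\ind{B}(X_s)\,d\mu_s$, and say that $\mu$ \emph{charges} $B$ if $\Ga(\ind{B}\mu)\not\equiv0$. The inequality $\nu\le\mu$ means that $\mu-\nu$ is increasing. We consider rewards
\begin{equation}\label{eq:general}
g=\Ga\sigma,\qquad\sigma=\sigma^+-\sigma^-,
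\end{equation}
where $\sigma^-$ is a functional carried by a measurable set $\cN$ and $\sigma^+$ is a functional carried by $\I\setminus\cN$. Formula \eqref{eq:inversion} is the case $d\sigma_t=f(X_t)\,dt$. For regular one-dimensional diffusions, functionals are identified with measures through local times, and \eqref{eq:general} reads $g(x)=\int\Ga(x,y)\sigma(dy)$.

A time $t>0$ is a \emph{departure time} from a closed set $F$ if $X_t\in F$ and $X_s\notin F$ for all $s$ in some interval $(t,t+\varepsilon)$. We call $\mu$ \emph{non-sticky} if, for every closed $F$, there is a measurable set $B$ not charged by $\mu$ such that $X_t\in B$ at all departure times from $F$, $\P_x$-almost surely for every $x$.

\begin{teo}\label{theorem:exact}
For a diffusion $X$ and a functional $\mu$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $V=\Ga(\ind{\cS}\sigma)$ for every reward \eqref{eq:general} with $\sigma^+\le\mu$;
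\item $\mu$ is non-sticky.
\end{enumerate}
They hold if $X$ is driven by a Brownian motion and $\mu$ is absolutely continuous in time. If $X$ is regular and one-dimensional, they hold if and only if $\mu$ has no atoms.
\end{teo}

No restriction is placed on $\sigma^-$, so convex kinks of the reward are allowed. When $\sigma^+$ is non-sticky, parts (a) and (c) of Theorem \ref{theorem:main} remain true with the same proofs, on replacing $f(X_t)\,dt$ by $d\sigma_t$ and ``null'' by ``not charged by $\sigma^-$''.

\begin{proof}
Proposition \ref{prop:representation} shows that (ii) implies (i), and that (i) holds in the Brownian case.

Assume (i) and fix a closed set $F$. For $n\ge1$ consider the reward given by
\[
d\sigma_t=\ind{F}(X_t)\,d\mu_t-n^{-1}\ind{\I\setminus F}(X_t)\,dt,
\]
and let $\cC^n$ be its continuation region. By (i),
\[
0\le V-g=-\Ga(\ind{\cC^n}\sigma)\le(n\alpha)^{-1}-\Ga(\ind{F\cap\cC^n}\mu).
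\]
Hence $\mu$ does not charge $B=F\cap\bigcap_n\cC^n$. It remains to show, for fixed $n$ and $x$, that $X_t\in\cC^n$ at all departure times from $F$.

Let $Y_t=e^{-\alpha t}(V-g)(X_t)$. By (i) and \eqref{eq:defect}, its local time at zero vanishes. Lemma \ref{lemma:decomposition} then says that $Y_t-\int_0^t\ind{\{Y_s>0\}}e^{-\alpha s}d\sigma_s$ is a uniformly integrable martingale, and that $\sigma^-$ does not increase on $\{Y=0\}$. For $\varepsilon>0$ put $\tau'_0=0$ and
\begin{align*}
\tau_i&=\inf\{t\ge\tau'_{i-1}\colon X_t\in F,\ Y_t=0\},\\
\tau'_i&=\inf\{t\ge\tau_i\colon X_t\in F,\ Y_t\ge\varepsilon\}.
\end{align*}
These times tend to infinity, since $Y$ is continuous. Let $J_\varepsilon=\bigcup_i[\tau_i,\tau'_i)$. As $Y_{\tau_i}=0\le Y_{\tau'_i}$, optional stopping gives $\E_x\int_{J_\varepsilon}\ind{\{Y_s>0\}}e^{-\alpha s}d\sigma_s\ge0$. On $J_\varepsilon$, the condition $X_s\in F$ forces $Y_s<\varepsilon$. Therefore
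\[
\frac1n\E_x\int_{J_\varepsilon}e^{-\alpha s}\ind{\I\setminus F}(X_s)\,ds
\le\E_x\int_0^\infty e^{-\alpha s}\ind{\{0<Y_s<\varepsilon\}}\,d\mu_s,
\]
and the right-hand side tends to zero with $\varepsilon$. A departure time $t$ with $Y_t=0$ belongs to every $J_\varepsilon$, and so does the whole excursion out of $F$ that follows it. Such excursions thus have total length zero, so almost surely there are none. This proves (ii).

In dimension one, departures from $F$ take place at end points of the components of $\I\setminus F$. These form a countable set, so a functional without atoms is non-sticky. Conversely, for $F=\{y\}$ the set $B$ must contain $y$.
\end{proof}

\subsection{Diffusions with atoms in the speed measure}

When the exact condition fails, the algorithm still works if one keeps track of the mass that remains, rather than of the set that remains. Let $N_1,N_2,\dots$ be a measurable partition of $\cN$.

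\begin{proposition}
For any diffusion and any reward \eqref{eq:general}, we have $V=\Ga\nu$ for a functional $\nu\le\ind{\cS}\sigma^+$. Put $\nu_0=\sigma^+$, and let $\nu_k$ and $C_k$ be the functional and the continuation region associated with the reward $\Ga(\nu_{k-1}-\ind{N_k}\sigma^-)$. Then $\Ga\nu_k\downarrow V$ and $\cC=\bigcup_kC_k$. If $X$ is regular and one-dimensional, then $\nu=\sigma$ on $\cS$, except possibly at the end points of the components of $\cC$.
\end{proposition}

\begin{proof}
The first assertion is essentially that of \citet{Jac}. The process $K$ in \eqref{eq:jacka} is continuous, so $V$ is a regular $\alpha$-potential, and hence the potential of a functional $\nu$ \citep[Ch.~IV]{BG}. Uniqueness of the Doob--Meyer decomposition gives $dK_t=e^{-\alpha t}d\nu_t$, and \eqref{eq:jacka} gives $\nu\le\ind{\cS}\sigma^+$.

The function $u_k=\Ga(\nu_k-\nu_{k-1}+\ind{N_k}\sigma^-)$ is positive on $C_k$ and zero elsewhere. The decreasing limit of the $\nu_k$ does not charge $\bigcup_kC_k$, and its potential is $g+\sum_ku_k$. Lemma \ref{lemma:verification} identifies this potential with $V$.

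In dimension one $V$ and $g$ are continuous, and the last assertion follows from \eqref{eq:jacka} and Lemma \ref{lemma:departure} with $F=\cS$.
\end{proof}

\subsection{Finite horizon and path dependent rewards}

\begin{teo}\label{theorem:snell}
In a Brownian filtration, let $Z_t=Z_0+M_t-\Sigma_t$ for $0\le t\le T<\infty$. Here $M$ is a martingale, and $\Sigma$ is a continuous adapted process of integrable variation, started at zero, whose increasing part $\Sigma^+$ is absolutely continuous. Then the Snell envelope $U$ of $Z$ is
\[
U_t=\E\left(Z_T+\int_t^T\ind{\{U_s=Z_s\}}\,d\Sigma^+_s\;\Big|\;\cF_t\right).
\]
\end{teo}

\begin{proof}
Subtract the martingale $\E(Z_T\mid\cF_t)$ from $Z$ and $U$, and keep $\Sigma$ constant after $T$. We are then in the setting of Lemma \ref{lemma:decomposition}. The local time of $U-Z$ is absolutely continuous by that lemma and singular by Theorem \ref{theorem:local}, so it is zero. The formula is now \eqref{eq:U}.
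\end{proof}

In the situation of this theorem, the density with values in $[0,1]$ of \citet{JN} is therefore the indicator of the contact set. In the same way, the second assertion of Theorem \ref{theorem:local}, applied to the solution minus the obstacle, identifies the reflection term of the backward equations of \citet{EKPPQ} when the obstacle is an It\^o process.

\section{Examples}\label{section:ex}

For a solution of a stochastic differential equation and $g\in C^2$, the inversion formula is checked with It\^o's formula. Put $f=(\alpha-\cL)g$, and let $\tau_n$ be the minimum of $n$ and the exit time from the ball of radius $n$. Then \eqref{eq:inversion} holds as soon as $\Ra|f|<\infty$ and $\E_x\left(e^{-\alpha\tau_n}g(X_{\tau_n})\right)\to0$ for all $x$.

\subsection{A degenerate diffusion with quadratic reward}

Let $dX^1_t=dW_t$ and $dX^2_t=X^1_t\,dt$, and take $g(x)=x_1^2+x_2^2$. Moments grow polynomially in time, so \eqref{eq:inversion} holds with
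\[
f(x)=\alpha(x_1^2+x_2^2)-2x_1x_2-1.
\]
The set $\cN$ is open and star-shaped. Hence, for every $\alpha>0$, the continuation region is connected, it is the unique solution of the condition in Theorem \ref{theorem:main}(a), and $V=\Ra(\ind{\cS}f)$.

\subsection{Uniqueness in law is not enough}

The equation $dX_t=\ind{\{X_t>0\}}dW_t+\ind{\{X_t=0\}}dt$ on $[0,\infty)$ has a weak solution, unique in law, namely sticky Brownian motion \citep{EP}. Its generator is $\cL u(x)=u''(x)/2$ for $x>0$, with $\cL u(0)=u'(0)$. Take $\alpha=1/2$ and $g(x)=e^{-2x}$. Then $f(0)=5/2$, and $f<0$ elsewhere. The function $v(x)=e^{-x}$ equals $\frac32\Ra\ind{\{0\}}$, dominates $g$, and touches it only at zero. By Lemma \ref{lemma:verification}, $V=v$ and $\cS=\{0\}$. Consequently
\[
\Ra(\ind{\cS}f)=\tfrac53V,
\]
and \eqref{eq:formula} fails.

\subsection{The American put with arbitrary volatility}

In a Brownian filtration, let $d\xi_t=(\alpha-q)\xi_t\,dt+\xi_tv_t\cdot dW_t$ with $\xi_0>0$. The volatility $v$ is any predictable process with locally square integrable paths, so it may be degenerate, rough or path dependent. For the reward $Z_t=e^{-\alpha t}(\kappa-\xi_t)^+$, Tanaka's formula gives
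\[
d\Sigma_t=e^{-\alpha t}(\alpha\kappa-q\xi_t)\ind{\{\xi_t<\kappa\}}\,dt-\tfrac12e^{-\alpha t}\,d\Lambda_t,
\]
where $\Lambda$ is the local time of $\kappa-\xi$ at zero. As $Z$ and the first drift term are bounded, $\Lambda_T$ is integrable and Theorem \ref{theorem:snell} applies:
\[
U_0=\E Z_T+\E\int_0^Te^{-\alpha t}(\alpha\kappa-q\xi_t)^+\ind{\{U_t=Z_t>0\}}\,dt.
\]
For the Heston model this is the formula of \citet{LT}. No information on the exercise boundary has been used.

\subsection{Brownian motion with a singular reward}

Let $X$ be Brownian motion in $\R^d$, $d\ge2$, and identify functionals with their Revuz measures. Let $F$ be closed, with hitting time $T_F$, and let $B$ be a Borel set. Time reversal under Lebesgue measure gives
\begin{multline*}
\int\P_x\big(X_t\notin F,\ \text{the last visit to $F$ in $(0,t)$ is at a point of }B\big)\,dx\\
=\int_{\R^d\setminus F}\P_y(T_F<t,\ X_{T_F}\in B)\,dy.
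\end{multline*}
Transition densities are positive, so departures from $F$ avoid $B$ exactly when $B$ is negligible for the harmonic measures of $\R^d\setminus F$. Thus \emph{$\mu$ is non-sticky if and only if it is singular with respect to the harmonic measure of every domain}. By \citet{Bou}, there is $\varepsilon_d>0$ such that every harmonic measure in $\R^d$ is carried by a set of Hausdorff dimension at most $d-\varepsilon_d$. Hence $V=\Ga(\ind{\cS}\sigma)$ whenever $\sigma^+$ vanishes on such sets, even if it is singular with respect to Lebesgue measure.

\section{Proof of the main result}\label{section:proof}

We use the following standard facts.
\begin{enumerate}[(F1)]
\item All martingales of the filtration of a diffusion are continuous \citep{CW}. The same is true in a Brownian filtration.
\item Let $Z$ be adapted, continuous on $[0,\infty]$ and of class (D). Its Snell envelope $U$ is a uniformly integrable martingale minus a continuous increasing process $K$, which increases only on $\{U=Z\}$. The first time at which $U=Z$ is optimal \citep[Ch.~2]{ElK}.
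\item If $Z_t=e^{-\alpha t}g(X_t)$ is such a process under every $\P_x$, with $Z_\infty=0$, then $V$ is $\alpha$-excessive and $U_t=e^{-\alpha t}V(X_t)$ \citep{ELM}.
\item Let $Y\ge0$ be a continuous semimartingale with local time $L$ at zero. Then $\frac12L_t=\int_0^t\ind{\{Y_s=0\}}dY_s$, and the martingale part of this integral is zero. Put $\gamma_t=\sup\{s<t\colon Y_s=0\}$, with $\sup\emptyset=0$. Then $\gamma_s=s$ for $dL$-almost every $s$, and for bounded predictable $k$ the balayage formula of Az\'ema and Yor holds:
\[
k_{\gamma_t}Y_t=k_0Y_0+\int_0^tk_{\gamma_s}\,dY_s.
\]
See \citet[Ch.~VI, \S\S1 and 4]{RY}.
\end{enumerate}

The first lemma goes back to \citet{Jac}.

\begin{lemma}[Decomposition]\label{lemma:decomposition}
In a filtration whose martingales are continuous, let $\Sigma$ be a continuous adapted process of integrable variation on $[0,\infty)$, with $\Sigma_0=0$ and Jordan decomposition $\Sigma^+-\Sigma^-$. Let $U$ be the Snell envelope of $Z_t=\E(\Sigma_\infty-\Sigma_t\mid\cF_t)$, let $Y=U-Z$, and let $L$ be the local time of $Y$ at zero. Then $Y$ is continuous, $Y_\infty=0$, and
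\[
\ind{\{Y=0\}}\,d\Sigma^-=0,\qquad\tfrac12dL\le d\Sigma^+.
\]
Moreover $Y_t-\int_0^t\ind{\{Y_s>0\}}d\Sigma_s-\frac12L_t$ is a uniformly integrable martingale, and
\begin{equation}\label{eq:U}
U_t=\E\left(\int_t^\infty\ind{\{Y_s=0\}}\,d\Sigma_s-\tfrac12(L_\infty-L_t)\;\Big|\;\cF_t\right).
\end{equation}
\end{lemma}

\begin{proof}
The process $Z$ is continuous, of class (D), and tends to zero. Also $0\le U_t\le\E(\Sigma^+_\infty-\Sigma^+_t\mid\cF_t)$, so $U_\infty=0$. By (F2), $U_t=\E(K_\infty-K_t\mid\cF_t)$, and $Y-\Sigma+K$ is a uniformly integrable martingale. As $K$ is carried by $\{Y=0\}$, (F4) gives
\begin{equation}\label{eq:jacka}
\ind{\{Y=0\}}\,d\Sigma=dK+\tfrac12\,dL.
\end{equation}
Both terms on the right are positive measures, and all the assertions follow.
\end{proof}

For a reward \eqref{eq:general} we apply the lemma under $\P_x$, with $d\Sigma_t=e^{-\alpha t}d\sigma_t$. The Markov property gives $Z_t=e^{-\alpha t}g(X_t)$, and (F3) gives $Y_t=e^{-\alpha t}(V-g)(X_t)$. Thus $\sigma^-$ does not charge $\cS$, and
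\begin{equation}\label{eq:defect}
V(x)=\Ga(\ind{\cS}\sigma)(x)-\tfrac12\E_xL_\infty.
\end{equation}

\begin{lemma}[Verification]\label{lemma:verification}
Let $g$ satisfy \eqref{eq:general}. If a functional $\nu$ satisfies $\Ga\nu\ge g$ and does not charge $\{\Ga\nu>g\}$, then $V=\Ga\nu$.
\end{lemma}

\begin{proof}
The process $e^{-\alpha t}\Ga\nu(X_t)$ is a continuous non-negative supermartingale that dominates $Z$, so $\Ga\nu\ge V$. Let $\tau\le\infty$ be the first time at which the two processes agree. Then $\nu_\tau=0$, and therefore $\Ga\nu(x)=\E_xZ_\tau\le V(x)$.
\end{proof}

\subsection{Local times in a Brownian filtration}

We shall compare $Y$ with a correlated copy, through a modification of the harmonic mean that is flat at the origin along the diagonal.

\begin{lemma}[Test function]\label{lemma:test}
Let $0<\rho<1$, $p=1/(1+\rho)$ and $\eta>0$. For $x,y>0$ put
\[
\Psi(x,y)=\left(\frac1{2x}+\frac1{2y}+\frac{\eta}{(xy)^p}\right)^{-1}.
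\]
Then $\Psi\le2(x\wedge y)$ and $0\le\Psi_x\le\Psi/x\le2$. Moreover,
\begin{equation}\label{eq:concave}
a^2\Psi_{xx}+2c\,\Psi_{xy}+a'^2\Psi_{yy}\le0\qquad\text{whenever }|c|\le\rho|aa'|.
\end{equation}
\end{lemma}

\begin{proof}
The first order bounds follow from
\begin{equation}\label{eq:derivative}
\Psi_x=\frac{\Psi^2}{x}\left(\frac1{2x}+\frac{p\eta}{(xy)^p}\right).
\end{equation}
Let $Q=(xy)^p$. Since $p\rho=1-p$,
\[
a^2Q_{xx}+2c\,Q_{xy}+a'^2Q_{yy}\le-p(1-p)\,Q\left(\frac{|a|}x-\frac{|a'|}y\right)^2\le0.
\]
Now $\Psi=\Theta(2x,2y,Q/\eta)$, where $\Theta(z)=(z_1^{-1}+z_2^{-1}+z_3^{-1})^{-1}$ is concave and increasing on $(0,\infty)^3$. By the chain rule, the left-hand side of \eqref{eq:concave} is a sum of two terms. One is the Hessian of $\Theta$ paired with a positive semidefinite matrix. The other is $\eta^{-1}\partial_3\Theta$ times the expression just bounded. Both are non-positive.
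\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:local}]
\emph{Reduction.} As $Y$ and $Y^+$ have the same local time at zero, we may assume $Y\ge0$. Take a predictable density of $dL$ with respect to $dL+dt$, and let $k$ be the indicator of the set where it is smaller than one. Then $k\,dL$ is the absolutely continuous part of $dL$. By (F4), $k_{\gamma_t}Y_t$ is a non-negative continuous semimartingale whose local time at zero is $\int k\,dL$. So we may assume that $\frac12dL_t=b_t\,dt$, where $b\ge0$ is predictable and vanishes on $\{Y>0\}$, and we must prove that $b=0$. Write
\begin{equation}\label{eq:Y}
Y_t=y_0+\int_0^tH_s\cdot dW_s+A_t+\int_0^tb_s\,ds,
\end{equation}
where $y_0$ is constant and $A$ is a continuous process of finite variation with $dA$ carried by $\{Y>0\}$. By stopping, we may assume that $Y$, $L$, $\int|H|^2ds$ and the variation of $A$ are bounded.

\emph{Coupling.} Let $\widetilde W$ be an independent copy of $W$, and put
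\[
W'=\rho W+\sqrt{1-\rho^2}\,\widetilde W.
\]
A prime will denote the same functional evaluated at $W'$. The pair $(W,W')$ is exchangeable. Both are Brownian motions in the joint filtration, so \eqref{eq:Y} and its primed version hold there, with $d\langle Y,Y'\rangle_s=\rho H_s\cdot H'_s\,ds$. If $\zeta$ is a measurable functional of $W$ with values in a Polish space, then
\begin{equation}\label{eq:stable}
\zeta'\to\zeta\quad\text{in probability as }\rho\uparrow1.
\end{equation}
This follows from Lusin's theorem, since $W'\to W$ locally uniformly and $W'$ has the law of $W$.

\emph{An inequality for fixed $\rho$.} Fix $t$. Let $\delta>0$, take $\eta=\delta^{p-1/2}$ in Lemma \ref{lemma:test}, and apply It\^o's formula to $\Psi(Y+\delta,Y'+\delta)$. The second order term is non-positive by \eqref{eq:concave}. The stochastic integrals are martingales, since the gradient is bounded. The two drift terms have the same expectation by symmetry. Hence
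\begin{equation}\label{eq:ito}
\E\Psi(Y_t+\delta,Y'_t+\delta)\le y_0+\delta+2\E\int_0^t\Psi_x(Y_s+\delta,Y'_s+\delta)\,(dA_s+b_s\,ds).
\end{equation}
Let $\delta\downarrow0$. As $p>1/2$, we have $\eta\to0$. The left-hand side tends to $\E h(Y_t,Y'_t)$, where $h(x,y)=2xy/(x+y)$ and $h(0,0)=0$. The integrand on the right lies in $[0,2]$, and behaves as follows.
\begin{itemize}
\item If $Y_s>0$, it tends to $2Y_s'^2/(Y_s+Y'_s)^2$. This comes from \eqref{eq:derivative} when $Y'_s>0$, and from the bound $\Psi_x\le2\delta/Y_s$ when $Y'_s=0$.
\item If $Y_s=Y'_s=0$, it is at most $\Psi(\delta,\delta)/\delta=(1+\delta^{1/2-p})^{-1}$, which tends to zero, again because $p>1/2$.
\end{itemize}
Since $dA$ is carried by $\{Y>0\}$ and $b$ vanishes there, \eqref{eq:ito} yields
\begin{equation}\label{eq:key}
\E h(Y_t,Y'_t)\le y_0+\E\int_0^t\frac{4Y_s'^2}{(Y_s+Y'_s)^2}\,dA_s+4\E\int_0^t\ind{\{Y_s=0<Y'_s\}}\,b_s\,ds.
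\end{equation}

\emph{The limit $\rho\uparrow1$.} Apply \eqref{eq:stable} to the path of $Y$ on $[0,t]$. Along a sequence of values of $\rho$ tending to one, $Y'\to Y$ uniformly on $[0,t]$ almost surely. By dominated convergence, the left-hand side of \eqref{eq:key} tends to $\E Y_t$, and the first expectation on the right tends to $\E A_t$. Next apply \eqref{eq:stable} to $\zeta=\ind{\{Y_s=0\}}$. It gives $\P(Y_s=0<Y'_s)\to0$ for each $s$. As $b$ is integrable and does not depend on $\rho$, the last term of \eqref{eq:key} tends to zero. We conclude that
\[
\E Y_t\le y_0+\E A_t.
\]
Comparison with \eqref{eq:Y} gives $\E\int_0^tb_s\,ds=0$, as required.

Finally, for a non-negative It\^o process with drift $\beta$, (F4) gives $\frac12dL_t=\ind{\{Y_t=0\}}\beta_t\,dt$. This measure is both absolutely continuous and singular, hence zero.
\end{proof}

\subsection{Representation}

Here $g$ satisfies \eqref{eq:general}, and $Y$ and $L$ are the processes associated with it under a fixed $\P_x$.

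\begin{lemma}[Departure]\label{lemma:departure}
Let $F\subset\cS$ be closed. Suppose that almost surely $X_t$ belongs to a measurable set $B$ at all departure times from $F$. Then $\int_0^\infty\ind{F\setminus B}(X_t)\,dL_t=0$.
\end{lemma}

\begin{proof}
The process $k_t=\ind{F\setminus B}(X_t)\ind{\{t>0\}}$ is predictable, as $X$ is continuous. Suppose that $Y_t>0$, $\gamma_t>0$ and $X_{\gamma_t}\in F$. The path stays outside $\cS\supset F$ during $(\gamma_t,t]$, so $\gamma_t$ is a departure time from $F$, and $X_{\gamma_t}\in B$. It follows that $k_{\gamma_t}Y_t\equiv0$. By the balayage formula, $\int_0^\cdot k_{\gamma_s}dY_s\equiv0$. Integrating $\ind{\{Y_s=0\}}$ against this process, we obtain $\int k_s\,dL_s=\int k_{\gamma_s}dL_s=0$.
\end{proof}

\begin{proposition}[Representation]\label{prop:representation}
Suppose that $\sigma^+$ is non-sticky, or that $X$ is driven by a Brownian motion and $\sigma^+$ is absolutely continuous in time. Then $V=\Ga(\ind{\cS}\sigma)$.
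\end{proposition}

\begin{proof}
By \eqref{eq:defect} we must show that $L=0$. Recall that $\frac12dL_t\le e^{-\alpha t}d\sigma^+_t$.

In the first case, consider the finite measure $\lambda(D)=\E_x\int\ind{D}(X_t)\,dL_t$, which is carried by $\cS$. Let $F\subset\cS$ be compact, and let $B$ be the set given by non-stickiness. Then $\lambda(B)=0$ because $\sigma^+$ does not charge $B$, and $\lambda(F\setminus B)=0$ by Lemma \ref{lemma:departure}. By inner regularity, $\lambda=0$.

In the second case, realize $X$ in a Brownian filtration with respect to which it is Markov. Every martingale of the filtration of $X$ is then a martingale of the Brownian filtration. So $Y$ is a continuous semimartingale there, with the same local time. This local time is absolutely continuous, and it is singular by Theorem \ref{theorem:local}. Hence it vanishes.
\end{proof}

Under the assumptions of Theorem \ref{theorem:main}, the proposition applies to every reward \eqref{eq:inversion}. In case (A) this is clear. In case (B), departures from a closed set $F$ occur at the countably many non-absorbing end points of the components of $\I\setminus F$, and these points are null.

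\subsection{Enlargement}

\begin{lemma}[Components]\label{lemma:components}
For any diffusion and any reward \eqref{eq:inversion}, assertion {\rm(b)} of Theorem \ref{theorem:main} holds.
\end{lemma}

\begin{proof}
Call the open sets $N_1,\dots,N_n$. For every stopping time $\tau$,
\begin{equation}\label{eq:dynkin}
\E_x\left(e^{-\alpha\tau}g(X_\tau)\right)-g(x)=-\E_x\int_0^\tau e^{-\alpha t}f(X_t)\,dt.
\end{equation}
If $x\in N_k$ and $\tau$ is the exit time from $N_k$, the right-hand side is strictly positive. Thus $N_k\subset\cC$. Now let $x\in\cC$, and let $\tau$ be the first entry time in $\cS$. The left-hand side of \eqref{eq:dynkin} equals $V(x)-g(x)>0$. So, with positive probability, the path visits some $N_k$ before $\tau$. The image of $[0,\tau)$ under the path is a connected subset of $\cC$, and therefore the component of $x$ contains $N_k$. As every component contains one of the $N_k$, there are at most $n$ components.
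\end{proof}

\begin{lemma}[Enlargement]\label{lemma:enlargement}
Under the assumptions of Theorem \ref{theorem:main}, exactly one set satisfies Condition \ref{cond}, namely the continuation region of the reward $\tilde g=\Ra(\ind{N\cup P}f)$. If $N$ is non-empty, open and connected, this set is connected and contains $N$.
\end{lemma}

\begin{proof}
For any measurable $C$, the function $u$ of Condition \ref{cond} satisfies
\[
\tilde g+u=\Ra(\ind{P\setminus C}f).
\]
If $C$ is the continuation region of $\tilde g$, then $N\setminus C$ is null, and by Proposition \ref{prop:representation} the right-hand side is the value function of $\tilde g$. So $C$ satisfies the condition. Conversely, if $C$ satisfies the condition, the right-hand side is the value function by Lemma \ref{lemma:verification}, and the continuation region is $\{u>0\}=C$. The last assertion is Lemma \ref{lemma:components} with $n=1$.
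\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}

\begin{proof}
The formula for $V$ is Proposition \ref{prop:representation}, and (b) is Lemma \ref{lemma:components}.

We turn to (a). The set $\cN\setminus\cC$ is null by Lemma \ref{lemma:decomposition}, and $\Ra(\ind{\cC}f)=g-V$. So $\cC$ has the stated properties. If $D$ has them, then $\Ra(\ind{\I\setminus D}f)=g-\Ra(\ind{D}f)$ is the potential of a functional that does not charge $D$. It exceeds $g$ on $D$ and equals $g$ elsewhere. By Lemma \ref{lemma:verification} it is $V$, and $D=\cC$.

For (c), Lemma \ref{lemma:enlargement} shows that each step of the algorithm is well defined. Let $u_k$ be the function of Condition \ref{cond} at step $k$, and put $V_0=\Ra f^+$. Then $V_k=V_{k-1}+\Ra(\ind{N_k}f)+u_k$. Summing, we get
\begin{equation}\label{eq:sum}
V_k=g+\sum_{j\le k}u_j+\sum_{j>k}\Ra(\ind{N_j}|f|).
\end{equation}
Let $D=\bigcup_jC_j$. At the last step, or in the limit if there are infinitely many, dominated convergence gives
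\[
\Ra(\ind{\cP_0\setminus D}f)=g+\sum_ju_j.
\]
The sum on the right is strictly positive on $D$ and zero outside $D$. By Lemma \ref{lemma:verification}, $V=g+\sum_ju_j$, and hence $\cC=D$. The sets $\cP_k$ decrease to $\cP_0\setminus D$, so $V_k\downarrow V$. Subtracting $V=g+\sum_ju_j$ from \eqref{eq:sum} gives the upper bound in \eqref{eq:error}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Beiglb\"ock and Juillet(2016)]{BJ}
M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44, 42--106, 2016.

\bibitem[Blumenthal and Getoor(1968)]{BG}
R.~M. Blumenthal and R.~K. Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.

\bibitem[Borodin and Salminen(2002)]{BS}
A.~N. Borodin and P.~Salminen. \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed. Birkh\"auser, 2002.

\bibitem[Bourgain(1987)]{Bou}
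J.~Bourgain. On the Hausdorff dimension of harmonic measure in higher dimension. \emph{Invent. Math.} 87, 477--483, 1987.

\bibitem[Christensen et~al.(2019)]{CCMS}
S.~Christensen, F.~Crocce, E.~Mordecki and P.~Salminen. On optimal stopping of multidimensional diffusions. \emph{Stochastic Process. Appl.} 129, 2561--2581, 2019.

\bibitem[Christensen and Salminen(2013)]{CS}
S.~Christensen and P.~Salminen. Riesz representation and optimal stopping with two case studies. arXiv:1309.2469, 2013.

\bibitem[Chung and Walsh(1974)]{CW}
K.~L. Chung and J.~B. Walsh. Meyer's theorem on predictability. \emph{Z. Wahrsch. Verw. Gebiete} 29, 253--256, 1974.

\bibitem[Crocce and Mordecki(2019)]{CM}
F.~Crocce and E.~Mordecki. An algorithm to solve optimal stopping problems for one-dimensional diffusions. arXiv:1909.10257, 2019.

\bibitem[Dayanik and Karatzas(2003)]{DK}
S.~Dayanik and I.~Karatzas. On the optimal stopping problem for one-dimensional diffusions. \emph{Stochastic Process. Appl.} 107, 173--212, 2003.

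\bibitem[Egami and Koike(2026)]{EK}
M.~Egami and T.~Koike. A dual characterization and algorithm of general optimal stopping. arXiv:2610.09669, 2026.

\bibitem[El~Karoui(1981)]{ElK}
N.~El~Karoui. Les aspects probabilistes du contr\^ole stochastique. \emph{Lecture Notes in Math.} 876, 73--238. Springer, 1981.

\bibitem[El~Karoui et~al.(1997)]{EKPPQ}
N.~El~Karoui, C.~Kapoudjian, E.~Pardoux, S.~Peng and M.~C. Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \emph{Ann. Probab.} 25, 702--737, 1997.

\bibitem[El~Karoui et~al.(1992)]{ELM}
N.~El~Karoui, J.-P. Lepeltier and A.~Millet. A probabilistic approach to the reduite in optimal stopping. \emph{Probab. Math. Statist.} 13, 97--121, 1992.

\bibitem[Engelbert and Peskir(2014)]{EP}
H.-J. Engelbert and G.~Peskir. Stochastic differential equations for sticky Brownian motion. \emph{Stochastics} 86, 993--1021, 2014.

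\bibitem[Gustafsson and Roos(2016)]{GR}
B.~Gustafsson and J.~Roos. Partial balayage on Riemannian manifolds. arXiv:1605.03102, 2016.

\bibitem[Gustafsson and Sakai(1994)]{GS}
B.~Gustafsson and M.~Sakai. Properties of some balayage operators, with applications to quadrature domains and moving boundary problems. \emph{Nonlinear Anal.} 22, 1221--1245, 1994.

\bibitem[Jacka(1993)]{Jac}
S.~D. Jacka. Local times, optimal stopping and semimartingales. \emph{Ann. Probab.} 21, 329--339, 1993.

\bibitem[Jacka and Norgilas(2019)]{JN}
S.~D. Jacka and D.~Norgilas. On the compensator in the Doob--Meyer decomposition of the Snell envelope. \emph{SIAM J. Control Optim.} 57, 2019. arXiv:1703.08413.

\bibitem[Klimsiak and Rozkosz(2013)]{KR}
T.~Klimsiak and A.~Rozkosz. The early exercise premium representation for American options on multiply assets. arXiv:1306.2014, 2013.

\bibitem[Lamberton and Terenzi(2019)]{LT}
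D.~Lamberton and G.~Terenzi. Properties of the American price function in the Heston-type models. arXiv:1904.01653, 2019.

\bibitem[Lamberton and Zervos(2013)]{LZ}
D.~Lamberton and M.~Zervos. On the optimal stopping of a one-dimensional diffusion. \emph{Electron. J. Probab.} 18, no.~34, 2013.

\bibitem[Neveu(1976)]{Nev}
J.~Neveu. Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien. \emph{Ann. Inst. H. Poincar\'e Sect. B} 12, 105--109, 1976.

\bibitem[Revuz and Yor(1999)]{RY}
D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem[Salminen(1985)]{Sal}
P.~Salminen. Optimal stopping of one-dimensional diffusions. \emph{Math. Nachr.} 124, 85--101, 1985.

\bibitem[Tsirelson(1997)]{Tsi}
B.~Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.} 7, 1096--1142, 1997.

\bibitem[Warren(1999)]{War}
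J.~Warren. On the joining of sticky Brownian motion. \emph{S\'eminaire de Probabilit\'es} 33, 257--266, 1999.

\end{thebibliography}

\end{document}
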